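# An elementary proof of Wang's log-Sobolev criterion, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete $d$-dimensional Riemannian manifold with $\mathrm{Ric}\ge-(c+\sigma^2\rho^2)$, where $\rho$ is the distance to a point, and let $-\mathrm{Hess}_V\ge\delta$ outside a compact set. F.-Y. Wang proved that the normalized measure $e^Vdx$ satisfies a log-Sobolev inequality if $\delta>(1+\sqrt2)\sigma\sqrt{d-1}$. We give a short proof by integration in polar coordinates and Jensen's inequality. It uses no stochastic analysis, semigroups or optimal transport. It needs only $\delta>\sigma\sqrt{d-1}$, which is the sharp condition.

## 1. Introduction

Let $M$ be a complete, connected, noncompact Riemannian manifold of dimension $d$, with volume measure $dx$. Write $|xy|$ for the distance between $x$ and $y$, fix $o\in M$, and put $\rho(x)=|ox|$. Let $V\in C^2(M)$ with $Z=\int e^Vdx<\infty$, and set

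$$\mu=Z^{-1}e^Vdx,\qquad \mathcal E(f)=\mu(|\nabla f|^2),\qquad \mathrm{Ent}(f^2)=\mu(f^2\log f^2)-\mu(f^2)\log\mu(f^2).$$

**Theorem.** *Suppose that, for some constants $c,\sigma\ge0$ and $\delta>\sigma\sqrt{d-1}$,*

$$\mathrm{Ric}\ge-(c+\sigma^2\rho^2)\ \text{ on } M,\qquad -\mathrm{Hess}_V\ge\delta\ \text{ outside a compact set } Q. \tag{H}$$

*Then there is a constant $C$ such that*

$$\mathrm{Ent}(f^2)\le C\,\mathcal E(f)\qquad\text{for all } f\in C^1(M)\cap L^2(\mu). \tag{LSI}$$

### Previous results

Wang [14, Theorem 1.1] proved this under the stronger assumption $\delta>(1+\sqrt2)\sigma\sqrt{d-1}$. He showed that the best constant $\theta_0$ that can replace $1+\sqrt2$ lies in $[1,1+\sqrt2]$, and left its value open.

His is the only proof I know of. It first bounds exponential moments of the radial part of the diffusion generated by $\Delta+\nabla V$. It then refines the coupling of Arnaudon, Thalmaier and Wang [2], and applies Girsanov's theorem to obtain a Harnack inequality. With Gaussian integrability of $\mu$, this shows that the semigroup is hyperbounded. Finally (LSI) follows from the theory of Gross [9] and Aida [1].

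Cattiaux, Guillin and Wu [6, §2] proved Talagrand's transport inequality, which is weaker than (LSI), for $\delta>\sigma\sqrt{d-1}$. They noted that (LSI) was unknown for $\sigma\sqrt{d-1}<\delta\le(1+\sqrt2)\sigma\sqrt{d-1}$.

The proofs of (LSI) by Lyapunov functions in [6] and in Liu [11] do not recover Wang's theorem, because they assume that $\mathrm{Ric}-\mathrm{Hess}_V$ is bounded below. The extension to unbounded curvature in [6, §4.2] would need a Lyapunov rate of order $\rho^4$, whereas (H) supplies $\rho^2$.

### What is new

1. **A short elementary proof of Wang's theorem.** Two integrations in polar coordinates replace the moment estimates, the coupling, the change of measure, the Harnack inequality and the semigroup theory. Besides basic calculus, the proof uses only the three textbook facts stated in §2.
2. **The sharp range $\delta>\sigma\sqrt{d-1}$.** Thus $\theta_0=1$, which settles the question left open in [14] and [6].

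The reason for both gains is that curvature enters only through the volume element. Along a geodesic of length $R$, Ricci curvature of order $-R^2$ costs a factor $e^{CR^2}$. The entropy sees only the logarithm $CR^2$ of this factor, and Lemma 1 controls such a term however large $C$ is. So the constants $\delta$ and $\sigma$ have to be compared only once.

The plan of combining a Sobolev inequality, Jensen's inequality and a bound on the potential goes back to Rosen [12]. See also Hebisch and Zegarliński [10, Theorem 4.1], who assume a global Sobolev inequality and a bound on $\mu(|\nabla V|^2f^2)$. Lemma 2 lets us do without both. Its proof adapts the classical potential estimate [8, Lemmas 7.12 and 7.16], with volume comparison used as in Buser [5]. Lemma 1 is a Lyapunov-type bound of the kind found in [6, 10], and the passage from it to a Poincaré inequality follows [3].

## 2. Preliminaries

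Add a constant to $V$ so that $Z=1$, and put

$$\kappa=\sigma\sqrt{d-1},\qquad w=1+\rho,\qquad W=w^2+|V|.$$

The letter $C$ denotes a positive constant that may change from line to line. It depends only on $M,o,V$ and the data in (H).

### Three standard facts

**(F1) Polar coordinates and Bishop's comparison** [7, Chapter III]. Let $x\in M$ and let $\theta$ belong to the unit sphere $S_x\subset T_xM$. Let $\gamma_\theta(t)=\exp_x(t\theta)$, with cut time $\tau(\theta)\in(0,\infty]$. For measurable $g\ge0$,

$$\int_M g(y)\,dy=\int_{S_x}\int_0^{\tau(\theta)}g(\gamma_\theta(t))\,t^{d-1}j_\theta(t)\,dt\,d\theta,$$

where $j_\theta$ is smooth and positive on $[0,\tau(\theta))$ and $j_\theta(0)=1$. If $0<t<\tau(\theta)$ and $\mathrm{Ric}\ge-K$ along $\gamma_\theta([0,t])$, with $K\ge0$, then

$$(\log j_\theta)'(t)\le\sqrt{(d-1)K}.$$

This is the usual bound $(\log(t^{d-1}j_\theta))'\le(d-1)k\coth(kt)$ for $K=(d-1)k^2$, combined with $\coth u\le1+1/u$. When $d=1$, simply $j_\theta\equiv1$.

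**(F2) The local Poincaré inequality.** Every compact subset of $M$ lies in a bounded connected open set $D$ with smooth boundary. For such $D$ and all $f\in C^1(M)$,

$$\int_D(f-f_D)^2dx\le C_D\int_D|\nabla f|^2dx,$$

where $f_D$ is the volume average of $f$ over $D$.

**(F3) Rothaus's lemma** ([13]; see also [4, §5.1]). For any probability measure $\mu$ and any $f\in L^2(\mu)$, with $\bar f=f-\mu(f)$,

$$\mathrm{Ent}(f^2)\le\mathrm{Ent}(\bar f^{\,2})+2\mu(\bar f^{\,2}).$$

### The hypotheses along a geodesic

Let $\gamma$ be a unit-speed minimizing geodesic and let $v=V\circ\gamma$. By (H), $v''\le-\delta+C\mathbf 1_Q(\gamma)$. Since $\gamma$ is minimizing, it spends time at most $\operatorname{diam}Q$ in $Q$. Hence

$$v'(t)\le v'(s)-\delta(t-s)+C\qquad(s\le t). \tag{1}$$

By (H) and (F1), in polar coordinates about any point,

$$(\log j_\theta)'(t)\le\kappa R+C\qquad\text{if }\rho\le R\text{ on }\gamma_\theta([0,t]). \tag{2}$$

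In particular, suppose that $r<\tau(\theta)$, that $x$ is *either endpoint* of the segment $\gamma_\theta([0,r])$, and that $r\le w(x)$. Then $\rho\le2w(x)$ on the segment. Integrating (2) gives, with a fixed constant $a>0$,

$$j_\theta(r)\le e^{a\,w(x)^2}j_\theta(t)\qquad(0\le t\le r). \tag{3}$$

## 3. Two lemmas

**Lemma 1.** *There is a constant $C_1>0$ such that, for all $f\in C^1(M)$,*

$$\mu(Wf^2)\le C_1\big(\mu(f^2)+\mathcal E(f)\big).$$

*Proof.* Use polar coordinates about $o$ and fix $\theta$. Regard all functions as functions of $r\in[0,\tau(\theta))$ along $\gamma_\theta$. The density of $\mu$ with respect to $dr\,d\theta$ is

$$m(r)=r^{d-1}j_\theta(r)e^{v(r)},\qquad v=V\circ\gamma_\theta.$$

Taking $s=0$ in (1) gives $v'(r)\le C-\delta r$. In particular $v\le C$, and so $v\le C-|v|$. Also, integrating $v'(r)\le v'(s)+C$ over $s\in[0,r]$ gives $rv'(r)\le v(r)-V(o)+Cr$. We therefore have two bounds:

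$$rv'\le Cr-\delta r^2\qquad\text{and}\qquad rv'\le C(1+r)-|v|.$$

Let $\varepsilon=(\delta-\kappa)/(1+\delta)\in(0,1)$, so that $(1-\varepsilon)\delta-\kappa=\varepsilon$. Average the two bounds with weights $1-\varepsilon$ and $\varepsilon$, and use (2) with $R=r$:

$$\frac{(rm)'}{m}=d+r(\log j_\theta)'+rv'\le C(1+r)-\varepsilon\,(r^2+|v|)\le C-\frac\varepsilon2W.$$

Since $2r|f||\nabla f|\le\frac\varepsilon4Wf^2+\frac4\varepsilon|\nabla f|^2$, it follows that

$$(f^2rm)'\le\Big(Cf^2+\frac4\varepsilon|\nabla f|^2-\frac\varepsilon4Wf^2\Big)m.$$

The function $f^2rm$ is nonnegative and vanishes at $r=0$. So for every $T<\tau(\theta)$,

$$\frac\varepsilon4\int_0^TWf^2\,m\,dr\le\int_0^T\Big(Cf^2+\frac4\varepsilon|\nabla f|^2\Big)m\,dr.$$

Let $T\uparrow\tau(\theta)$ and integrate over $\theta$. ∎

**Lemma 2.** *Let $p=1+1/d$. There are constants $A,C>0$ such that, for all nonnegative $F\in C^1(M)$,*

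$$\big\|Fe^{V-Aw^2}\big\|_{L^p(dx)}\le C\,\mu\big(F+|\nabla F|\big).$$

*Proof.* Let $B$ be the open unit ball about $o$. Fix $x\in M$, write $w=w(x)$, and use polar coordinates about $x$. Consider a point $y=\gamma_\theta(r)\in B$ with $0<r<\tau(\theta)$. Then $r<w$, and

$$F(x)\le F(y)+\int_0^r|\nabla F|(\gamma_\theta(t))\,dt. \tag{4}$$

Let $v=V\circ\gamma_\theta$. Since $|\nabla V|$ is bounded on $B$, (1) gives $v'(t)\ge v'(r)-C\ge-C$ on $[0,r]$. Hence $V(x)\le v(t)+Cw$ on $[0,r]$. Together with (3) and $r^{d-1}\le e^{Cw^2}$, this gives

$$e^{V(x)}\,r^{d-1}j_\theta(r)\le e^{Cw^2}\,e^{v(t)}j_\theta(t)\qquad(0\le t\le r). \tag{5}$$

Multiply (4) by $e^{V(x)}$ and integrate over $y\in B$, with $dy=r^{d-1}j_\theta(r)\,dr\,d\theta$. Apply (5) to both terms on the right, taking $t=r$ in the first. In the second, the integration in $r$ contributes at most a factor $w$. We get

$$\mathrm{vol}(B)\,F(x)e^{V(x)}\le w\,e^{Cw^2}\int_{S_x}\int_0^{\min(w,\tau(\theta))}\big(F+|\nabla F|\big)(\gamma_\theta(t))\,e^{v(t)}j_\theta(t)\,dt\,d\theta.$$

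For $z=\gamma_\theta(t)$ we have $e^{v(t)}j_\theta(t)\,dt\,d\theta=|xz|^{1-d}\mu(dz)$. Since $w\ge1$, we can therefore choose $A$, independent of $x$ and $F$, so large that

$$F(x)e^{V(x)-Aw(x)^2}\le\int_Mk(x,z)\,\big(F+|\nabla F|\big)(z)\,\mu(dz), \tag{6}$$

where, with $a$ as in (3),

$$k(x,z)=e^{-(a+1)w(x)^2}\,|xz|^{1-d}\,\mathbf 1_{\{0<|xz|<w(x)\}}.$$

Now fix $z$, and write $x=\gamma_\theta(r)$ in polar coordinates about $z$. Wherever $k(x,z)\ne0$ we have $r<w(x)$, so (3) with $t=0$ gives $j_\theta(r)\le e^{aw(x)^2}$. Thus

$$k(x,z)^p\,r^{d-1}j_\theta(r)\le e^{-r^2}r^{(d-1)(1-p)}=e^{-r^2}r^{1/d-1}.$$

The right side is integrable on $(0,\infty)$, so $\sup_z\|k(\cdot,z)\|_{L^p(dx)}<\infty$. Take $L^p(dx)$ norms in (6) and apply Minkowski's integral inequality. ∎

## 4. Proof of the theorem

Let $f\in C^1(M)\cap L^2(\mu)$. We may assume that $\mathcal E(f)<\infty$.

**Step 1: a defective inequality.** Suppose first that $\mu(f^2)=1$, so that $\nu=f^2\mu$ is a probability measure. Put $G=f^2e^{V-(d+1)Aw^2}$. By Lemma 2 with $F=f^2$, and since $|\nabla f^2|\le f^2+|\nabla f|^2$,

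$$\nu(G^{1/d})=\big\|f^2e^{V-Aw^2}\big\|_{L^p(dx)}^p\le\big(C(2+\mathcal E(f))\big)^p.$$

We have $\log f^2\le\log G+CW$ wherever $f\neq0$. Jensen's inequality and Lemma 1 therefore give

$$\mathrm{Ent}(f^2)=\nu(\log f^2)\le d\log\nu(G^{1/d})+C\mu(Wf^2)\le C\big(1+\mathcal E(f)\big).$$

By homogeneity, for every $f\in C^1(M)\cap L^2(\mu)$,

$$\mathrm{Ent}(f^2)\le C\big(\mu(f^2)+\mathcal E(f)\big). \tag{7}$$

**Step 2: removing the defect.** Choose $D$ as in (F2), containing the compact set $\{W\le2C_1\}$, and let $g=f-f_D$. Since $V$ is bounded on $D$, (F2) gives $\mu(g^2\mathbf 1_D)\le C\mathcal E(f)$. By Lemma 1,

$$2C_1\,\mu(g^2)\le\mu(Wg^2)+2C_1\,\mu(g^2\mathbf 1_D)\le C_1\,\mu(g^2)+C\mathcal E(f).$$

Hence $\bar f=f-\mu(f)$ satisfies $\mu(\bar f^{\,2})\le\mu(g^2)\le C\mathcal E(f)$. Finally, (F3) and (7) applied to $\bar f$ give

$$\mathrm{Ent}(f^2)\le\mathrm{Ent}(\bar f^{\,2})+2\mu(\bar f^{\,2})\le C\big(\mu(\bar f^{\,2})+\mathcal E(f)\big)\le C\,\mathcal E(f).\qquad∎$$

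## 5. Sharpness

The theorem fails for $\delta=\sigma\sqrt{d-1}$, for every $d\ge2$ and $\sigma>0$. The following is Wang's two-dimensional example [14, Example 1.1], written in dimension $d$. It plays no part in the proof above.

Let $k=\sigma/(2\sqrt{d-1})$, so that $\delta=\sigma\sqrt{d-1}=2k(d-1)$. On $\mathbb R^d$ take the complete smooth metric $dr^2+\psi(r)^2g_{S^{d-1}}$ and the potential $V$ given by

$$\psi(r)=re^{kr^2},\qquad V=-\tfrac\delta2r^2-\sqrt{1+r^2}.$$

The eigenvalues of $\mathrm{Ric}$ are $(d-1)K_1$ and $K_1+(d-2)K_2$, where

$$K_1=-\frac{\psi''}{\psi}=-(6k+4k^2r^2),\qquad K_2=\frac{1-\psi'^2}{\psi^2}=\frac{e^{-2kr^2}-(1+2kr^2)^2}{r^2}\ge K_1.$$

Hence $\mathrm{Ric}\ge-(6k(d-1)+\sigma^2r^2)$. The eigenvalues of $-\mathrm{Hess}_V$ are

$$-V''\ge\delta\qquad\text{and}\qquad-V'\psi'/\psi\ge\delta r\,(1/r+2kr)\ge\delta.$$

So (H) holds. However,

$$e^Vdx=r^{d-1}e^{-\sqrt{1+r^2}}\,dr\,d\theta,$$

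so $Z<\infty$ while $\mu(e^{\lambda\rho^2})=\infty$ for every $\lambda>0$. By Herbst's theorem [4, Proposition 5.4.1], (LSI) implies $\mu(e^{\lambda\rho^2})<\infty$ for some $\lambda>0$. Thus (LSI) fails here. Together with the theorem, this shows that $\theta_0=1$.
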